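\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\eps}{\varepsilon}

\title{The Limits of Price Discrimination in Dynamic Pricing,\\ With and Without Regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
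\maketitle

\begin{abstract}
We study third-degree price discrimination by a seller who has limited supply and prices dynamically. Buyers with independent values arrive one at a time, and the seller's inventory, costs and other decisions follow an arbitrary finite Markov decision process.

We prove that the surplus triangle of \citet{BBM} holds exactly in every such market. In particular, an information intermediary can induce the welfare-optimal online allocation while the seller earns only his no-information profit. With $n$ buyers, schemes without memory can be limited to a $2/n$ fraction of this consumer surplus, but one bit of memory always recovers all of it. We then regulate prices by intervals that may vary with the state. Every scheme that keeps prices inside the intervals can be replaced by one that also does so, has at least the same welfare, and holds the seller to his no-information profit. The case of one buyer gives the consumer-optimality theorem of \citet{MSX}.

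Our schemes compensate the seller with information about later buyers. The main technical step is a resegmentation lemma for markets in which he is asked to post suboptimal prices.
\end{abstract}

\section{Introduction}

We consider a seller who posts prices and an intermediary, such as a platform, that knows the buyers' values and decides what the seller learns about them. \citet{BBM} determined everything that such an intermediary can achieve. Consumer surplus is nonnegative, profit is at least the no-information profit, and their sum is at most the optimal welfare. Every point of this triangle is attained. The most striking vertex is \emph{consumer optimality}: trade is efficient, yet the seller gains nothing from the information. \citet{MSX} added regulation by requiring prices to lie in an interval, and showed that consumer optimality survives whenever the requirement can be met at all.

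Both results assume unlimited supply, so that each buyer is a separate problem. Many of the markets in which personalized prices and price regulation matter are different. An airline or a hotel prices a finite inventory over time, and emergency price caps apply precisely when goods are scarce. With scarce goods, the known results point the other way: if one item is auctioned to two buyers, the intermediary may be unable to secure much more than half of the consumer-optimal benchmark \citep{ABMW}. We show that under dynamic pricing, both positive results hold with no loss.

\paragraph{Information Intermediary with Limited Supply.}
Let $R$ be the profit of the optimal dynamic pricing policy with no information. Let $W$ be the welfare of the optimal online policy that sees each value on arrival. Consumer surplus is at most $W-R$. Scarcity creates an obstacle to this bound. A seller who is held to a low profit in the future puts too low a value on his inventory today, so he sells it to the wrong buyers. Raising his future profit corrects this, but at the buyers' expense.

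\begin{example}\label{ex:intro}
There is one item. The first buyer has value $4$ or $7$ and the second has value $4$ or $12$, independently and with equal probabilities. An uninformed seller can earn $6$ from the second buyer, so he offers the first the price $7$, and $R=6.5$. It is efficient to always wait, so $W=8$ and $W-R=1.5$.

Suppose the intermediary uses the consumer-optimal segmentation for the second buyer. The item is then sold early half the time, and consumer surplus is $1$. Suppose instead that it reveals enough for the seller to earn $7$ from the second buyer. He now waits, but consumer surplus is again $1$.

The following scheme does better. The intermediary asks the seller to wait. If he passes over a buyer of value $7$, then with probability $1/2$ it reveals the second value, which lets him earn $8$. In all other cases it uses the consumer-optimal segmentation. The seller is willing to wait and earns $6.5$. Consumer surplus is $1.5$.
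\end{example}

\paragraph{Regulation via Price Intervals.}
We let the regulator choose a price interval for each state of the market. This includes temporary caps and bands that depend on inventory. Following \citet{MSX}, a \emph{passive} intermediary must keep prices in the intervals through information alone, while an \emph{active} one can forbid other prices. Time enlarges what a passive intermediary can enforce.

\begin{example}\label{ex:cap}
Each buyer has value $4$ or $12$ with equal probabilities, and after each buyer the market continues with probability $2/3$. Supply is unlimited, so $R=18$ and $W=24$. Prices must lie in $[4,10]$. No static segmentation meets this requirement: $4$ is the only price in the interval that is ever optimal, and it earns less than the uniform price $12$.

Now let the intermediary reveal each value $v$, ask for the price $\min(v,10)$, and fall silent forever if the seller disobeys. Disobeying gains at most $2$ now and loses $1$ on each of the two later buyers he expects. So he complies, and earns $21$. If the first buyer is instead offered the price $4$ with no information, he still complies, and earns exactly $R=18$.
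\end{example}

\subsection{Overview of Results}

Our model is a finite Markov decision process, with a finite horizon or with discounting. It includes single-resource and network revenue management in which each buyer requests a known product \citep{GvR94,GvR97}. It also includes sequential posted pricing under any feasibility constraint \citep{CHMS}, nonlinear production costs, and restocking. We make no regularity assumption on the value distributions.

\subsubsection{Passive Intermediary Model}

\paragraph{Producer-Consumer Surplus Region.} We first treat the case with no regulation.

\begin{theorem}[Informal; see Theorem~\ref{thm:triangle}]
In every dynamic market, the achievable surplus pairs are exactly those with $\CS\ge0$, $\PS\ge R$ and $\CS+\PS\le W$.
\end{theorem}

The consumer-optimal scheme is explicit. It remembers one bit, makes no threats, and never looks at the posted prices. The bit is needed: with one item and $n$ buyers, memoryless schemes may obtain only a $2/n$ fraction of $W-R$ (Proposition~\ref{prop:memory}).

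\paragraph{Consumer Optimality under Regulation.} Our main technical result is that compliance never requires leaving the seller a rent.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Fix any dynamic market and any price intervals. If some scheme keeps prices in the intervals and has welfare $w$, then some scheme keeps prices in the intervals, has welfare at least $w$, and gives the seller exactly $R$.
\end{theorem}

\paragraph{Insights.}
Scarcity creates no conflict between efficiency and consumer surplus, with or without regulation. The best consumer surplus always equals the best welfare minus the constant $R$. Since $R$ does not depend on the intervals, ranking regulations by their best welfare is the same as ranking them by their best consumer surplus. One feature of the static regulated model is lost: the seller-optimal scheme need not maximize welfare (Appendix~\ref{app:shape}).

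\paragraph{Technical Contribution: Resegmentation.}
The intermediary has no money, but it can pay the seller in information. Without regulation, it can pay up to the gap between $W$ and $R$ at the next state. We observe that these same gaps bound the disagreement between the seller and the planner about a sale, so the intermediary can always afford to settle it.

Under regulation this argument fails. The future may be worth little to the seller, and paying him may destroy welfare. Moreover, the instructed prices need not be optimal for their segments, as they are in the static constructions. We show that any such segmentation can be rearranged so that its information is worthless to the seller. The rearrangement keeps the volume of sales, does not lower their value, and needs no additional promises (Lemma~\ref{lem:reseg}).

\subsubsection{Active Intermediary Model}
When other prices are forbidden, the same theorem holds with $R$ replaced by the no-information profit under the restriction (Theorem~\ref{thm:active}).

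\subsection{Additional Related Work}

\paragraph{Information Design and Persuasion.}
Our problem is a dynamic form of Bayesian persuasion \citep{KG}. The idea of rewarding an agent with future information is known; see \citet{ES}, \citet{Ball} and \citet{ZMRT}. The last paper uses full disclosure as a reward, as we do. Closest to our model, \citet{Gan} and \citet{BCMM} study persuasion of a farsighted receiver in a Markov decision process, with a sender who may stop talking after a deviation. \citet{BCMM} show that memoryless schemes can be suboptimal, and compute optimal approximately persuasive schemes using promised utilities. We use silence and promises in the same way, following the recursive method of \citet{APS}. What is new here is the exact solution for pricing.

\paragraph{Price Discrimination.}
We use the equal-revenue decomposition of \citet{BBM}. Their theorem extends to buyers with a deadline or a public budget \citep{KM}. It fails in general for a partly informed intermediary \citep{CDHW}, for several products \citep{HS}, for a privately known cost \citep{DLTZ}, and for optimal auctions \citep{ABMW}. In an auction, all information arrives before the seller acts, so none is left to pay him with. We know of no earlier version of the theorem for dynamic pricing with limited supply.

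\paragraph{Price Regulation.}
The interval model, its passive and active variants, and the one-buyer case of Theorems~\ref{thm:main} and~\ref{thm:active} are due to \citet{MSX}. Our proofs do not rely on theirs. Direct constraints on price differences in static markets are studied by \citet{CEL} and \citet{Xu}.

\subsection{Roadmap}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:schemes} states the theorems and describes the schemes, and Appendix~\ref{app:proofs} proves them. Appendix~\ref{app:active} treats the active intermediary. Appendix~\ref{app:discussion} gives the lower bound for memoryless schemes and marks the boundaries of the results.

\section{Preliminaries for Passive Intermediary Model}\label{sec:prelim}

\subsection{Information Intermediary Model}

\paragraph{Markets.}
Values lie in a finite set $V\subset\mathbb R$. Prices lie in $\bar V=V\cup\{\infty\}$, where $\infty$ means that no offer is made and $\infty\cdot0=0$. A \emph{market} is a vector $\bx\in\mathbb R^V_{\ge0}$, with total mass $\mass(\bx)$ and demand $G_\bx(p)=\sum_{v\ge p}x_v$. A buyer is \emph{served} if her value is at least the price. A \emph{segmentation} of $\bx$ is a finite list of markets with sum $\bx$. For a unit cost $c\in\mathbb R$, let
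\[
\Rev_c(\bx)=\max_{p\in\bar V}\,(p-c)\,G_\bx(p).
\]
This function is nonnegative and subadditive, and it depends only on the buyers with values above $c$. A nonzero market supported above $c$ is \emph{equal-revenue} if every price in its support attains $\Rev_c$. Up to scaling, there is exactly one such market for each support.

\begin{lemma}[\citealp{BBM}]\label{lem:bbm}
Let $\bx\ne\mathbf 0$ be supported above $c$, and let the price $q$ attain $\Rev_c(\bx)$. Then $\bx$ has a segmentation into equal-revenue markets $\by_j$ that all have $q$ in their support. In particular, $\sum_j\Rev_c(\by_j)=\Rev_c(\bx)$.
\end{lemma}

To see this, subtract from $\bx$ the largest equal-revenue market with the same support that fits under it. All prices in the support lose the same amount, so $q$ stays optimal. Hence $q$ stays in the support unless nothing is left. The support shrinks, and we repeat.

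\begin{definition}[Dynamic Market]
A \emph{dynamic market} has a finite set of publicly observed states, of three kinds.
\begin{itemize}
\item At a \emph{sale state} $s$, a new buyer arrives. Her value is drawn from a distribution $\bx^s$, independently of the past. The seller posts a price. The market moves to a state $s^1$ if she is served and to a state $s^0$ otherwise.
\item At a \emph{decision state} $s$, the seller picks an action $a$ from a finite set. He receives $g(s,a)\in\mathbb R$, and the next state is drawn from $P(\cdot\mid s,a)$.
\item At a \emph{terminal state}, the market closes.
\end{itemize}
We assume that for some $H$, from every state and under every rule for choosing actions and whom to serve, the market closes within $H$ steps with probability at least $1/2$.
\end{definition}

A state may record the date, the inventory, and the public features of the current buyer. Random arrivals and production costs are modeled by decision states with one action. Discounting is modeled by a probability of closing.

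The intermediary commits to a \emph{signaling policy}. In each non-terminal state, before the seller moves, it sends a message from a finite set. The message may depend on private coins and on everything that has happened so far, including the current value. The intermediary does not know future values. The seller sees the states, the messages, and whether each buyer was served. He maximizes his expected total payoff.

\begin{definition}[Market Scheme]
A \emph{market scheme} $\Z$ from a state $s$ is a signaling policy together with a best response of the seller. Its producer surplus $\PS(\Z)$ is the expected sum of the payments and the rewards $g$. Its consumer surplus $\CS(\Z)$ is the expected sum of value minus price over served buyers. Its welfare is $\SW(\Z)=\CS(\Z)+\PS(\Z)$.
\end{definition}

As in the static model, the intermediary thus chooses how the seller breaks ties. We take the best response to be pure, since messages can carry random bits. A public lottery over schemes is again a scheme.

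\paragraph{Benchmarks.}
The no-information profit $R$ and the optimal online welfare $W$ vanish at terminal states. At a decision state, each of them satisfies
\[
U(s)=\max_a\Big\{g(s,a)+\sum_{s'}P(s'\mid s,a)\,U(s')\Big\},\qquad U\in\{R,W\}.
\]
At a sale state,
\begin{align}
R(s)&=R(s^0)+\Rev_{c_s}(\bx^s), & c_s&=R(s^0)-R(s^1),\label{eq:R}\\
W(s)&=W(s^0)+\sum_v x^s_v\max(v-\tau_s,0), & \tau_s&=W(s^0)-W(s^1).\label{eq:W}
\end{align}
Here $c_s$ is the opportunity cost of a sale for the seller, and $\tau_s$ is the same cost for the planner. Because every policy terminates, such Bellman equations have a unique solution. It is the optimal value, and any policy that attains the maxima is optimal \citep{BT}.

\subsection{Passive Intermediary Model}

\begin{definition}[$F$-valid Market Scheme]
A \emph{regulation} $F$ assigns to each sale state $s$ a nonempty contiguous set $F_s\subseteq\bar V$. A market scheme is \emph{$F$-valid} if, with probability one, every price posted at a sale state $s$ lies in $F_s$. The regulation is \emph{feasible} if an $F$-valid scheme exists.
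\end{definition}

The seller remains free to post any price. A state with $F_s=\bar V$ is unregulated. Where $F_s$ has a finite cap, compliance includes making an offer. If there is a single sale state, followed by closing, this is the passive model of \citet{MSX}.

\section{Market Schemes for the Passive Intermediary Model}\label{sec:schemes}

\subsection{Main Theorems and Overview}

\begin{theorem}[Surplus Triangle]\label{thm:triangle}
In every dynamic market and from every state $s$, the set of pairs $(\CS(\Z),\PS(\Z))$ over all market schemes is
\[
\{(x,y):\ x\ge0,\quad y\ge R(s),\quad x+y\le W(s)\}.
\]
The vertex $(W(s)-R(s),R(s))$ is attained by a scheme that remembers one bit besides the current state and does not observe prices. This scheme can be computed in time polynomial in the explicit description of the market.
\end{theorem}

\begin{theorem}[Consumer Optimality under Regulation]\label{thm:main}
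Fix a dynamic market, a regulation $F$ and a state $s$. For every $F$-valid scheme $\Z$ from $s$, there is an $F$-valid scheme $\Z'$ from $s$ with
\[
\PS(\Z')=R(s)\qquad\text{and}\qquad\SW(\Z')\ge\SW(\Z).
\]
Hence, if $F$ is feasible, then $\sup\CS=\sup\SW-R(s)$, where both suprema range over $F$-valid schemes.
\end{theorem}

To recover the static theorem, take one buyer with positive values and a feasible interval $F$. Apply Lemma~\ref{lem:bbm} to each segment of an $F$-valid scheme, and price each piece at the lowest value of its support in $F$. This serves all values $v\ge\min F$. Theorem~\ref{thm:main} then gives the same welfare at the uniform-price revenue, which is Theorem~1.1 of \citet{MSX}.

\subsection{Outline of Analysis}

\subsubsection{Producer-Surplus-Maximizing Market Scheme}\label{sec:open}
The intermediary reveals every value $v$. It instructs the price $v$ if $v\ge\tau_s$, and $\infty$ otherwise. At a decision state it instructs an action $a^*_s$ that attains $W(s)$. We call this the \emph{open mode}. The seller earns $W(s)$.

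\subsubsection{Consumer-Surplus-Maximizing Market Scheme}\label{sec:guarded}
The intermediary starts in a \emph{guarded mode} and may \emph{switch} permanently to the open mode. Every message announces the current mode. We will arrange that the seller's value in the guarded mode is $R$. A switch on entering a state $s'$ is then worth
\[
\Delta(s')=W(s')-R(s')\ge0
\]
to him. By \eqref{eq:R} and \eqref{eq:W}, we have $\tau_s-c_s=\Delta(s^0)-\Delta(s^1)$. Therefore
\begin{equation}\label{eq:afford}
\tau_s-c_s\le\Delta(s^0)\qquad\text{and}\qquad c_s-\tau_s\le\Delta(s^1).
\end{equation}
So a switch is worth enough to cover the seller's loss from any efficient refusal, and from any efficient sale.

At a sale state $s$, the guarded mode segments $\bx^s$ as follows. Each value $v\le c_s$ forms its own segment. The buyers with values above $c_s$ are split by Lemma~\ref{lem:bbm}, with cost $c_s$. The intermediary announces the buyer's segment and applies one of four rules.
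\begin{enumerate}
\item \emph{A single value $v\le c_s$ with $v<\tau_s$.} Instruct $\infty$.
\item \emph{A single value $v\le c_s$ with $v\ge\tau_s$.} Instruct $v$. If the buyer is served, switch with probability $(c_s-v)/\Delta(s^1)$.
\item \emph{An equal-revenue segment with highest value $h\ge\tau_s$.} Instruct the lowest value in its support that is at least $\tau_s$.
\item \emph{An equal-revenue segment with highest value $h<\tau_s$.} Instruct $\infty$. If the buyer has value $h$ and is not served, switch with probability $(h-c_s)/\Delta(s^0)$.
\end{enumerate}
By \eqref{eq:afford}, both ratios are probabilities, where we read $0/0$ as $0$.

At a decision state the intermediary instructs $a^*_s$. If the seller takes this action, it switches with the probability that makes his payoff exactly $R(s)$. There are no other switches.

\subsubsection{Social-Welfare-Minimizing Market Scheme}\label{sec:min}
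The intermediary uses the same segments and never switches. It instructs $\infty$ for values $v\le c_s$, and the highest value in each equal-revenue segment. At decision states it instructs an action that attains $R(s)$.

\subsubsection{Regulated Market Schemes}\label{sec:regulated}
Fix a market $\bx$, a cost $c$ and a contiguous set $F\subseteq\bar V$. For a segment $\by_j$ with price $p_j$, define its served mass, unserved mass and \emph{regret} by
\[
m_j=G_{\by_j}(p_j),\qquad u_j=\mass(\by_j)-m_j,\qquad \reg_j=\Rev_c(\by_j)-(p_j-c)\,m_j\ge0.
\]
The seller accepts a positive regret only in return for promises, which are delivered after a sale or after a refusal. We summarize the available promises by an \emph{allowance}: a continuous, nondecreasing, concave function $B:\mathbb R^2_{\ge0}\to\mathbb R_{\ge0}$ with $B(0,0)=0$.

\begin{definition}[Plan]
Given allowances $B_1,\dots,B_Q$, put $B_j\equiv0$ for $j>Q$. A \emph{plan} is a segmentation $\by_1,\dots,\by_{Q'}$ of $\bx$, with $Q'\ge Q$ and with prices $p_j\in F$, such that $\reg_j\le B_j(m_j,u_j)$ for all $j$. Segments may be empty.
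\end{definition}

\begin{lemma}[Resegmentation]\label{lem:reseg}
For every plan there is a plan that serves the same total mass, serves at least the same total value, and satisfies $\sum_j\Rev_c(\by_j)=\Rev_c(\bx)$.
\end{lemma}

The last condition says that the segmentation is worthless to the seller. To prove the lemma, we take a plan of maximum served value and, subject to that, minimum total regret. Such a plan serves the highest values. If its information is still worth something, we use that slack to shrink a segment with positive regret. Minimality then leaves only the case in which every segment with a buyer above $c$ is priced optimally. In that case one rescaling completes the proof.

Theorem~\ref{thm:main} follows by applying the lemma to the first step of $\Z$, with the rents that $\Z$ leaves to the seller later as allowances, and then repeating at later steps.

\section{Conclusions}
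The surplus triangle holds in every dynamic market with independent values, and consumer optimality holds under every feasible interval regulation. The results use the intermediary's ability to commit and a publicly observed state. Under regulation we determine how the best welfare can be divided, but we give no formula for that welfare. Computing it exactly, and describing the rest of the regulated surplus region, remain open.

\appendix

\section{Proofs for the Passive Intermediary Model}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:triangle}}

\paragraph{The three inequalities.}
No buyer pays more than her value, so $\CS\ge0$. The seller can ignore all messages, so $\PS\ge R(s)$. Every scheme induces an online rule for choosing actions and whom to serve, so $\SW\le W(s)$. In particular $R\le W$. It remains to attain the three vertices, since lotteries then give the rest of the triangle.

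\paragraph{Producer surplus maximization.}
In the open mode, an obedient seller collects the whole optimal welfare $W(s)$. He cannot earn more. This gives the vertex $(0,W(s))$.

\paragraph{Consumer surplus maximization.}
Under the policy of Section~\ref{sec:guarded}, the seller faces a Markov decision process whose state includes the mode. His value in the open mode is $W$. We check that $R$ solves his Bellman equations in the guarded mode, and that the instructions attain the maxima.

At a decision state $s$, any action is worth at most $R(s)$ without a switch. The action $a^*_s$ is worth $W(s)\ge R(s)$ with a certain switch. So the required switching probability exists, and it makes $a^*_s$ optimal with value $R(s)$.

At a sale state $s$, posting $p$ in a segment $\by$ contributes
\[
\mass(\by)R(s^0)+\Big[(p-c_s)G_\by(p)+\text{expected gain from a switch}\Big]
\]
to the seller's payoff. We claim that the maximum of the bracket over $p$ is $\Rev_{c_s}(\by)$, and that the instructed price attains it.
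\begin{itemize}
\item Under rules 1 and 3 there is no switch, and the instructed price attains $\Rev_{c_s}(\by)$.
\item Under rule 2, a price $p\le v$ gives $\big((p-c_s)+(c_s-v)\big)y_v\le0$, with equality at $p=v$. Higher prices give $0$. Also $\Rev_{c_s}(\by)=0$.
\item Under rule 4, a price $p\le h$ serves the buyers of value $h$. It causes no switch and gives at most $\Rev_{c_s}(\by)$. A price $p>h$ gives $(h-c_s)y_h$ through the switch. This equals $\Rev_{c_s}(\by)$, because $\by$ is equal-revenue with highest value $h$.
\end{itemize}
By Lemma~\ref{lem:bbm}, the contributions sum to $R(s^0)+\Rev_{c_s}(\bx^s)=R(s)$. Thus obeying is a best response and $\PS=R(s)$.

In both modes, an obedient seller takes the actions $a^*_s$ and serves exactly the values $v\ge\tau_s$. So $\SW=W(s)$. The policy remembers only the mode, and its rules do not refer to posted prices. To compute it, we find $R$ and $W$ by linear programming and run at most $|V|$ rounds of Lemma~\ref{lem:bbm} at each sale state.

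\paragraph{Social welfare minimization.}
Under the policy of Section~\ref{sec:min}, each instructed price attains $\Rev_{c_s}$ in its segment, and there are no switches. The same calculation shows that obeying is optimal and $\PS=R(s)$. Every served buyer pays her value, so $\CS=0$. \qed

\subsection{Proof of Lemma~\ref{lem:reseg}}

Subtract $c$ from all values and prices. Since the served mass is fixed, this does not affect comparisons of served value. So assume $c=0$, and write $\Rev=\Rev_0$. Values and prices may now be negative. Call a buyer \emph{positive} if her value is positive. For $\rho\ge0$,
\begin{equation}\label{eq:cap}
\Rev(\by)\le\rho\quad\Longleftrightarrow\quad G_\by(v)\le\rho/v\ \text{ for all positive }v\in V.
\end{equation}

\subsubsection{Basic Properties}

Allowances satisfy $B(\lambda m,\lambda u)\ge\lambda B(m,u)$ for $\lambda\in[0,1]$. Hence a segment $j$ that is modified stays within its allowance provided that
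\begin{equation}\label{eq:scale}
\reg'_j\le\lambda\,\reg_j,\qquad m'_j\ge\lambda m_j,\qquad u'_j\ge\lambda u_j\qquad\text{for some }\lambda\in[0,1].
\end{equation}
We may also add new segments with zero regret. In particular, positive buyers of a single value $v\in F$ can be \emph{split off} into a new segment with price $v$.

We move buyers between segments with the following elementary greedy procedure. It applies to markets over any ordered set of types $1,\dots,N$, where $G_\by(i)$ denotes the mass of the types $i,\dots,N$.

\begin{lemma}[Filling]\label{lem:fill}
Let $\bx$ be a market, and let the \emph{seeds} $\by_j$ be markets with $\sum_j\by_j\le\bx$. Let the \emph{caps} $C_j$ be nonincreasing functions of the type, with $G_{\by_j}\le C_j$ for all $j$ and $G_\bx\le\sum_jC_j$. Then $\bx$ has a segmentation $(\bz_j)$ with $G_{\by_j}\le G_{\bz_j}\le C_j$ for all $j$. If the seeds exhaust $\bx$ on the types $i,\dots,N$, then each $\bz_j$ agrees with $\by_j$ on those types.
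\end{lemma}

\begin{proof}
Put $G_{\bz_j}(N+1)=0$. For $i=N,\dots,1$, we choose numbers
\[
G_{\bz_j}(i)\in\big[\max\{G_{\bz_j}(i+1),\,G_{\by_j}(i)\},\ C_j(i)\big]
\]
with sum $G_\bx(i)$. Each interval is nonempty because $C_j$ is nonincreasing. The right endpoints sum to at least $G_\bx(i)$. Since $G_{\by_j}(i+1)\le G_{\bz_j}(i+1)$, the $j$th left endpoint is at most $G_{\bz_j}(i+1)+y_{j,i}$. So the left endpoints sum to at most $G_\bx(i+1)+x_i=G_\bx(i)$, and the choice is possible. The last claim holds because the inequalities $G_{\by_j}\le G_{\bz_j}$ sum to an equality on the exhausted types.
\end{proof}

\paragraph{An extremal plan.}
Consider all plans that serve the same mass as the given one. Choose one that maximizes the served value and, subject to this, minimizes $\sum_j\reg_j$. Such a plan exists. Indeed, segments beyond the first $Q$ that share a price can be merged, and their regret stays zero. So $Q+|F|$ segments suffice, and for each of the finitely many choices of prices the plans form a compact set. From now on, $(\by_j,p_j)$ denotes this plan.

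\subsubsection{The Highest Values Are Served}

\begin{lemma}\label{lem:threshold}
No unserved buyer has a higher value than a served buyer.
\end{lemma}

\begin{proof}
Suppose that segment $j$ serves a positive mass of value $v$, and segment $k$ leaves unserved a positive mass of value $v'>v$. Then $p_j\le v<v'<p_k$. Exchange a small mass of these buyers between the two segments. The served and unserved masses of both are unchanged, and the served value rises. Demand in segment $k$ does not rise, so neither does its regret. If $\Rev$ does not rise in segment $j$ either, we have a better plan.

Otherwise, the new segment $j$ has an optimal price $q>0$ in $(v,v']$, because demand changed only there. Decompose its positive buyers by Lemma~\ref{lem:bbm}. Price each piece at the lowest value in its support that is at least $p_j$. This price lies between $p_j$ and $q<p_k$, and hence in $F$. The pieces have zero regret and serve the same positive buyers as before.

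The other buyers stay in segment $j$, where now $\Rev=0$. If $p_j>0$, its regret is zero. If $p_j\le0$, its unserved mass is unchanged and its regret is $|p_j|m'_j$, so \eqref{eq:scale} holds with $\lambda=m'_j/m_j$. Again we have a plan with larger served value, a contradiction.
\end{proof}

Let $\theta$ be the smaller of $\max F$ and the lowest served value, with $\theta=\max F$ if nobody is served. Then $\theta\in F$, served values are at least $\theta$, and unserved values are at most $\theta$. Raising a price $p_j<\theta$ to $\theta$ changes no sale and raises no regret. So we assume that $p_j\ge\theta$ for all $j$.

Label the served buyers \emph{high} and the unserved buyers \emph{low}. Buyers keep their labels when they are moved. A \emph{type} is a value together with a label. Types are ordered by value, with the low type of value $\theta$ just below the high one. The equivalence \eqref{eq:cap} remains true if its right side ranges over positive types, with $v$ the value of the type. Below, only positive buyers are moved.

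Put $r_j=\Rev(\by_j)$ and $r=\Rev(\bx)$. By subadditivity, $\sum_jr_j\ge r$. If equality holds, we are done. So assume
\begin{equation}\label{eq:slack}
\sum_jr_j>r.
\end{equation}

\subsubsection{Shrinking a Segment}

In the next two proofs we pick a segment $k$ and a number $\eps\in(0,1)$ with $\eps r_k\le\sum_jr_j-r$. We set $t_k=1-\eps$, and $t_j=1$ for $j\ne k$. Then
\begin{equation}\label{eq:room}
\sum_j t_jr_j/v\ \ge\ r/v\ \ge\ G_\bx(v)\qquad\text{for all positive }v\in V.
\end{equation}

\begin{lemma}\label{lem:negative}
Under \eqref{eq:slack}, no segment with $p_j\le0$ contains positive buyers.
\end{lemma}

\begin{proof}
Suppose that one does. Then $\theta\le0$, so all positive buyers are high. Let $n_j$ be the mass of positive buyers in segment $j$. Among the segments with $p_j\le0$ and $n_j>0$, let $k$ maximize $r_j/n_j$, and call the maximum $\gamma>0$. Take $\eps$ so small that no value lies strictly between $(1-\eps)\gamma$ and $\gamma$.

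Apply Lemma~\ref{lem:fill} to the positive buyers. Seed $j$ is $t_j$ times the positive part of $\by_j$, and
\[
C_j(v)=\begin{cases}t_jr_j/v&\text{if }p_j>0,\\ \min\{n_j,\ t_jr_j/v\}&\text{if }p_j\le0.\end{cases}
\]
The seeds respect these caps. If $v\ge\gamma$, every cap equals $t_jr_j/v$, so the caps sum to at least $G_\bx(v)$ by \eqref{eq:room}. If $v\le(1-\eps)\gamma$, then $C_k(v)=n_k$. In that case $C_j(v)\ge G_{\by_j}(v)$ for every $j$, and the same conclusion holds.

After filling, split off the positive buyers whose value is below the price $p_j$ of their segment. Their values lie between $\theta$ and $p_j$, and hence in $F$. Now exactly the high buyers are served, and every $u_j$ is unchanged. There are three cases.
\begin{itemize}
\item If $p_j>0$, then $m'_j\ge m_j$ and the segment has $\Rev\le r_j$.
\item If $p_j\le0$ and $j\ne k$, the seed and the cap force a mass of exactly $n_j$ positive buyers. So $m'_j=m_j$, and $\Rev\le r_j$.
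\item Segment $k$ has $(1-\eps)m_k\le m'_k\le m_k$ and $\reg'_k\le(1-\eps)r_k+|p_k|m'_k$.
\end{itemize}
Condition \eqref{eq:scale} holds with $\lambda=1$ in the first two cases, and with $\lambda=m'_k/m_k$ in the third. We obtain a plan whose total regret is smaller by at least $\eps r_k>0$, a contradiction.
\end{proof}

The segments with $p_j\le0$ therefore have $r_j=0$. We leave them untouched from now on.

\begin{lemma}\label{lem:positive}
Under \eqref{eq:slack}, every segment with $p_j>0$ has zero regret.
\end{lemma}

\begin{proof}
Suppose not. Choose $k$ with $p_k>0$ and $\reg_k>0$, and with $p_k=\theta$ if possible. We redistribute the positive buyers in two rounds.

\emph{High buyers.} Apply Lemma~\ref{lem:fill} to the positive high buyers. Seed $j$ is $t_j$ times the positive high part of $\by_j$, and its cap is $t_jr_j/v$. The hypotheses hold by \eqref{eq:cap} and \eqref{eq:room}. Then split off the high buyers whose value is below the price of their segment; these values lie in $F$. Segment $j$ now serves a mass $m'_j\ge t_jm_j$. Define
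\[
\rho_j\ =\ t_jr_j+p_j(m'_j-t_jm_j)\ =\ p_jm'_j+t_j\,\reg_j .
\]
For a split-off segment, let $\rho_j=p_jm'_j$ be its price times its mass.

\emph{Low buyers.} Apply Lemma~\ref{lem:fill} to all positive buyers, with caps $\rho_j/v$. Seed $j$ consists of the new high buyers of segment $j$, together with $t_j$ times its original positive low buyers. A split-off segment is its own seed. The caps are large enough in total, by \eqref{eq:room} and $\rho_j\ge t_jr_j$. We check that the seed of each old segment respects its cap. At a price $q\ge p_j$, its revenue is at most $t_jr_j$ by the first round. At a price $0<q<p_j$, its demand is $t_jG_{\by_j}(q)+(m'_j-t_jm_j)$, so its revenue is at most $\rho_j$.

The seeds exhaust the high types, so this round moves no high buyer. Each segment receives at least the total mass of its seed. Hence its low mass is at least $t_ju_j$.

\emph{No low buyer is served.} Low values are at most $\theta$ and prices are at least $\theta$. So we need only check, when $\theta$ is positive and finite, that no low buyer of value $\theta$ enters a segment with price $\theta$. If $p_k=\theta$, then segment $k$ had no such buyers. The seeds then exhaust this type as well, and it does not move. If $p_k>\theta$, then by the choice of $k$ every segment with price $\theta$ has $\rho_j=\theta m'_j$. Its cap at $\theta$ is already filled by high buyers.

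Thus exactly the high buyers are served. Each old segment has $\reg'_j\le\rho_j-p_jm'_j=t_j\reg_j$, so \eqref{eq:scale} holds with $\lambda=t_j$. The split-off segments have zero regret. The total regret has fallen by at least $\eps\,\reg_k>0$, a contradiction.
\end{proof}

\subsubsection{The Final Rescaling}

Let $t=r/\sum_jr_j<1$. Apply Lemma~\ref{lem:fill} to the positive buyers. Seed $j$ is $t$ times the positive part of $\by_j$, and its cap is $tr_j/v$. Call the resulting markets $\bz_j$. If $r_j=0$, then $\bz_j=\mathbf0$.

If $r_j>0$, then $r_j=p_jm_j$ by Lemmas~\ref{lem:negative} and~\ref{lem:positive}. The high buyers of $\bz_j$ with value at least $p_j$ have mass at least $tm_j=tr_j/p_j$, which fills the cap. So $p_j$ is optimal for $\bz_j$, and $\Rev(\bz_j)=tr_j$. Moreover, if $p_j=\theta$, then $\bz_j$ has no low buyer of value $\theta$.

Decompose each nonzero $\bz_j$ by Lemma~\ref{lem:bbm}, with $q=p_j$. Price each piece at the lowest value in its support that is at least $\theta$. These prices lie between $\theta$ and $p_j$, and hence in $F$, and they have zero regret. They serve all positive high buyers. The only low buyers they serve are those of value $\theta$, in the case $\theta>0$.

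All such low buyers lie in pieces that come from segments with $p_j>\theta$. Each of those pieces can instead be priced at the lowest value in its support strictly above $\theta$. This price also lies in $F$ and has zero regret, and it differs only in refusing the value $\theta$. Divide each of those pieces between its two prices, in a common proportion. Choose the proportion so that the unserved mass of value $\theta$ is the same as in the extremal plan.

The original segments keep only their nonpositive buyers, so they have $\Rev=0$. Those with $p_j\le0$ are unchanged, and the others have zero regret. Together with the pieces, they form a plan that serves the same mass of each value as the extremal plan. The values of $\Rev$ over its segments sum to $t\sum_jr_j=r$. This proves Lemma~\ref{lem:reseg}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Call $(s,w)$ a \emph{target} if some $F$-valid scheme from $s$ has welfare $w$. For each target, we must find an $F$-valid scheme with profit $R(s)$ and welfare at least $w$.

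We use the following fact. Condition an $F$-valid scheme on what the seller observes during the first step, where this observation has positive probability. The rest of the play is then an $F$-valid scheme from the next state, which we call a \emph{continuation}. Indeed, later values are drawn afresh, so the first value acts only as a private coin of the intermediary. The seller's remaining strategy is a best response, since otherwise he could improve his total payoff.

\subsubsection{One Step}
For each non-terminal target $(s,w)$, we construct one step of a new scheme. The intermediary sends a message with an instruction, and any instructed price lies in $F_s$. If the seller disobeys, the intermediary is silent forever. If he obeys, a public lottery hands the play either to an existing $F$-valid scheme or to another target. For now, we assign to a target $(s',w')$ the profit $R(s')$ and the welfare $w'$. With these values, the step will have two properties:
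\begin{enumerate}
\item[(i)] After each message, obeying pays at least as much as any deviation.
\item[(ii)] Obeying gives expected profit $R(s)$ and expected welfare at least $w$.
\end{enumerate}
Let $\Z$ be an $F$-valid scheme from $s$ with welfare $w$.

\paragraph{Decision states.}
Choose a first message of $\Z$ whose conditional welfare is at least $w$, and let $a$ be the action that follows it. For each next state $s'$ of positive probability, let the continuation have profit $\pi_{s'}$ and welfare $w_{s'}$. The seller could have ignored all messages, so
\[
g(s,a)+\sum_{s'}P(s'\mid s,a)\,\pi_{s'}\ \ge\ R(s)\ \ge\ g(s,a)+\sum_{s'}P(s'\mid s,a)\,R(s').
\]
Instruct $a$. Hand the play to the continuation with probability $\lambda$, and to the target $(s',w_{s'})$ otherwise. Choose $\lambda$ so that the profit is $R(s)$. Any other action, followed by silence, pays at most $R(s)$. So (i) and (ii) hold.

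\paragraph{Sale states.}
Let $c=c_s$. The first messages of $\Z$ divide $\bx^s$ into segments $\bx_1,\dots,\bx_Q$. They have prices $p_j\in F_s$, served masses $m_j$ and unserved masses $u_j$. For $o\in\{0,1\}$, let the continuation at $s^o$ after message $j$ have profit $R(s^o)+\alpha_j^o$ and welfare $w_j^o$. Then $\alpha_j^o\ge0$. If that outcome has probability zero after message $j$, put $\alpha_j^o=0$.

After message $j$, the seller could post any price and ignore all later messages. Since he does not gain by this,
\[
(p_j-c)\,m_j+\alpha_j^1m_j+\alpha_j^0u_j\ \ge\ \Rev_c(\bx_j).
\]
So these segments form a plan for the allowances
\[
B_j(m,u)=\alpha_j^1\min(m,m_j)+\alpha_j^0\min(u,u_j).
\]
Lemma~\ref{lem:reseg} gives a new plan $(\by_j,p'_j)$, with masses $m'_j,u'_j$ and regrets $\reg'_j\le B_j(m'_j,u'_j)$. For $j\le Q$, choose
\[
0\le b_j^1\le\min(m'_j,m_j),\qquad 0\le b_j^0\le\min(u'_j,u_j),\qquad \alpha_j^1b_j^1+\alpha_j^0b_j^0=\reg'_j .
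\]
For $j>Q$, the regret is zero, and we put $b_j^1=b_j^0=0$. Let $\bar w^o$ be the largest of the numbers $w_j^o$ that are defined. The total served mass is unchanged, so $\bar w^o$ exists whenever outcome $o$ has positive probability in the new plan.

The new step announces the segment $j$ and instructs $p'_j$. After a sale, it hands the play to the old continuation $(j,1)$ with probability $b_j^1/m'_j$, and otherwise to the target $(s^1,\bar w^1)$. After a refusal, it hands the play to the old continuation $(j,0)$ with probability $b_j^0/u'_j$, and otherwise to the target $(s^0,\bar w^0)$.

Obeying in segment $j$ contributes
\[
\mass(\by_j)R(s^0)+(p'_j-c)\,m'_j+\reg'_j\ =\ \mass(\by_j)R(s^0)+\Rev_c(\by_j)
\]
to the profit. No price followed by silence contributes more, which proves (i). By Lemma~\ref{lem:reseg} and \eqref{eq:R}, the contributions sum to $R(s)$.

For welfare, the value served in this step has not fallen. Since $b_j^1\le m_j$, the welfare that follows sales is
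\[
\sum_{j:\,m_j>0}\Big(b_j^1w_j^1+(m_j-b_j^1)\,\bar w^1\Big)\ \ge\ \sum_{j:\,m_j>0}m_jw_j^1 ,
\]
where the sums range over the old messages. The same bound holds for refusals. This proves (ii).

\subsubsection{Iterating the Steps}
Start from the given target and run these steps until the market closes or the play is handed to an existing scheme. Let the seller obey, and after such a handover let him use that scheme's best response.

Apply (ii) for $N$ successive steps, starting from any target. The profits and welfares of all schemes are bounded by one constant, and the probability that the market is still open tends to zero as $N\to\infty$. Hence, from every target $(s',w')$, the actual profit is $R(s')$ and the actual welfare is at least $w'$.

Property (i) therefore holds for the actual profits. Consider any other strategy of the seller. If it first departs from the instructions before a handover, then by (i) it earns no more from that point on than obeying would. After a handover, it cannot beat the best response of the scheme that takes over. So the obedient strategy is a best response. All its prices lie in the regulated sets, and we have the required scheme $\Z'$.

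Finally, every scheme has $\CS\le\SW-R(s)$, while $\CS(\Z')\ge\SW(\Z)-R(s)$. This gives the identity between the suprema. \qed

\section{Active Intermediary Model and Results}\label{app:active}

In the active model, the seller may post only prices in $F_s$ at the state $s$, and best responses are defined under this restriction. Let $R^F$ be his no-information profit. It satisfies the same equations as $R$, with the maximum in $\Rev_c$ taken over $F_s$.

\begin{theorem}\label{thm:active}
In the active model, for every scheme $\Z$ from $s$ there is a scheme $\Z'$ from $s$ with $\PS(\Z')=R^F(s)$ and $\SW(\Z')\ge\SW(\Z)$.
\end{theorem}

\begin{proof}
The proof in Appendix~\ref{app:main} applies with $R^F$ in place of $R$, provided that Lemma~\ref{lem:reseg} holds for the restricted revenue. Normalize $c=0$, and let $\Rev^F(\by)=\max_{p\in F}pG_\by(p)$.

If $\max F\le0$, the price $\max F$ is optimal within $F$ for every market. Then $\Rev^F$ is linear, and the given plan already has the required properties.

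If $\max F>0$, relabel every value above $\max F$ as $\max F$. Relabel every value below $\min F$ as one fixed negative number below $\min F$. Demand at prices in $F$ is unchanged, and $\Rev$ of a relabeled market equals $\Rev^F$ of the original. Apply Lemma~\ref{lem:reseg} to the relabeled plan, and then restore the original values in proportion to their masses. Every plan serves all values above $\max F$ and none below $\min F$. So relabeling changes the served value by the same constant in both plans.
\end{proof}

\section{More Discussions on the Passive Intermediary Model}\label{app:discussion}

\subsection{Memoryless Schemes}
A scheme is \emph{memoryless} if each message is drawn afresh from a distribution that depends only on the current state and the current value. This covers every way of applying a static segmentation state by state.

\begin{proposition}\label{prop:memory}
For every $n\ge2$ there is an unregulated market with one item and $n$ buyers in which $W>R$ and every memoryless scheme has $\CS\le\frac2n(W-R)$.
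\end{proposition}

\begin{proof}
Let $N=n-1$. The state is the index of the current buyer, and a sale closes the market. Buyer $i\le N$ has value $h_i=2-2^{i-N}$ or $0$, with equal probabilities. The last buyer has value $1$, $2$ or $4$, with probabilities $\frac12,\frac14,\frac14$. Her mean value is $2$, and the best uninformed revenue from her is $1$.

Since $2>h_1>\dots>h_N=1$, waiting is efficient and $W=2$. An uninformed seller optimally offers $h_i$ to buyer $i$, so
\[
R=\sum_{i=1}^N2^{-i}h_i+2^{-N}=2-n2^{-N}.
\]

Fix a memoryless scheme. Let $2-y$, with $y\in[0,1]$, be the seller's value on reaching the last buyer. Her expected surplus, given that she is reached, is at most $y$. The seller's continuation value is always at least $1$, so he never sells early at price $0$. A positive price below $h_i$ is strictly worse than $h_i$ whenever it might sell. Hence the first $N$ buyers get no surplus.

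Let $k\le N-1$ be the number of indices $i$ with $2^{i-N}<y$. For each $i\le k$, the value $h_i$ exceeds the seller's continuation value, which is at most $\max(h_{i+1},2-y)$. So buyer $i$ is served whenever she is reached and has value $h_i$. The last buyer is thus reached with probability at most $2^{-k}$. Since $y\le2^{k+1-N}$, we get $\CS\le2^{1-N}=\frac2n(W-R)$.
\end{proof}

\subsection{Independence and the Online Benchmark}
Theorem~\ref{thm:triangle} fails for correlated values. Take one item and two buyers whose values are $(1,0)$ or $(2,3)$, with equal probabilities. An uninformed seller does best by waiting, and earns $1.5$. Efficiency requires a first price of at most $1$ in the first case and above $2$ in the second. The seller must therefore learn which case holds, and he then earns the whole welfare of $2$.

The same argument applies if the first value is $1$ and the second is $0$ or $3$, with equal probabilities. It shows that $W$ cannot be replaced by the offline optimum, even if the intermediary knows future values.

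\subsection{The Shape of the Regulated Region}\label{app:shape}
In the static model of \citet{MSX}, the seller-optimal scheme also maximizes welfare. This can fail with limited supply. We use their running example, with values $(1,2,3,6)$, masses $(0.36,0.20,0.18,0.26)$ and $F=\{2,3\}$. They show that its maximum welfare is $2.5$, and that the profit of $F$-valid schemes ranges over $[1.56,1.64]$, with every such profit attainable at that welfare.

Let this be the second of two buyers for one item. The first buyer is unregulated and has value $0$ or $1.66$, with equal probabilities, so $R=1.61$. The maximum welfare is $2.5$. To attain it, the intermediary says nothing about the first buyer and promises the seller $1.64$ if he makes her no offer. Any scheme with this welfare never serves the first buyer, so its profit is at most $1.64$. Revealing the first value lets the seller earn $(1.66+1.64)/2=1.65$. Hence no seller-optimal scheme maximizes welfare.

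\end{document}
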